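\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}

\newcommand{\real}{\mathbb{R}}
\newcommand{\vis}{\mathcal V}

\title{Sets of 242 Points Have 4 Collinear Points or a 6-Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bonnet showed that any finite set of at least $10^{11055931}$ points in the plane contains four collinear points or six pairwise visible points.
  We give a short proof that 242 points suffice.
  It is a double count over the cells of three lines, and the only result it quotes is Tur\'an's theorem.
\end{abstract}

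\section{Introduction}

Let $P \subseteq \real^2$ be finite.
A \emph{blocker} of two distinct points $p, q \in P$ is a point of~$P$ lying strictly between them, and $p, q$ are \emph{visible} if they have no blocker.
The visible pairs are the edges of the \emph{visibility graph} $\vis(P)$, whose vertex set is~$P$.
As usual, $\omega$ is the clique number and $\chi$ is the chromatic number.

The following Ramsey-type problem of K\'ara, P\'or, and Wood is still open.

\begin{conjecture}[Big-line-big-clique~\cite{Kara05}]\label{conj:blbc}
  Let $k$ and $\ell$ be positive integers.
  The finite sets $P \subseteq \real^2$ with no $\ell$ collinear points and with $\omega(\vis(P)) < k$ have bounded size.
\end{conjecture}

This is immediate when $\ell \leqslant 3$.
For arbitrary~$\ell$, it is known when $k \leqslant 4$~\cite{Kara05} and when $k=5$~\cite{Abel11}; see also~\cite{Addario07,Barat15}.
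Bonnet~\cite{Bonnet26} recently settled the case $(k,\ell)=(6,4)$, with the threshold $10^{11055931}$.
Bhattacharya, Das, Islam, Mohapatra, and Sen~\cite{Bhattacharya26} simplified his counting and obtained $7 \cdot 10^{10}$.
Cambie~\cite{Cambie26} obtained~880, by the simplest earlier proof that we know.

All three proofs use a theorem of Hujter and Kisfaludi-Bak~\cite{Hujter14}: sets with no four collinear points and a 5-colorable visibility graph have bounded size.
That theorem rests on the empty hexagon theorem and a long case analysis.
(The value 880 also uses the computer-assisted determination of the empty hexagon number~\cite{Heule24}.)
Each of the three proofs then needs a lemma on deleting points and a stability version of Tur\'an's theorem, to pass from colorings to cliques.

\medskip
We give a proof that needs none of these ingredients, and that has a smaller threshold.

\begin{theorem}\label{thm:main}
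  If a finite set $P \subseteq \real^2$ has at least 242 points, then four of them are collinear or $\omega(\vis(P)) \geqslant 6$.
\end{theorem}

The one external result in the proof is the following case of Tur\'an's theorem.

\begin{theorem}[\cite{Turan41}]\label{thm:turan}
  A graph with $m$ vertices and no 6-clique has at most $\frac{2}{5}m^2$ edges.
\end{theorem}

Since we only count edges, we can substitute the Erd\H{o}s--Stone theorem for Theorem~\ref{thm:turan} and get the next statement.
It answers~\cite[Question~1.10]{Bhattacharya26}.
That paper proves it when $\chi(H) \leqslant 5$, and when deleting one edge makes $H$ 5-colorable.

\begin{theorem}\label{thm:six-chromatic}
  Let $H$ be a graph with $\chi(H) \leqslant 6$.
  If a finite set $P \subseteq \real^2$ is large enough in terms of~$H$, then four of its points are collinear or $\vis(P)$ has a subgraph isomorphic to~$H$.
\end{theorem}

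\paragraph*{Proof outline.}
Suppose that $P$ has $n$ points, no four collinear, and that $\omega(\vis(P)) \leqslant 5$.
By Tur\'an's theorem, a convex region holding $m$ points of~$P$ holds at least $\frac{m^2}{10}-\frac{m}{2}$ collinear triples.

Draw three lines avoiding~$P$.
They split $P$ into \emph{cells}, and any two of them split $P$ into \emph{wedges}.
The wedges contain many collinear triples, and each occurrence of a triple in a wedge uses up a pair of points inside a cell.
As a result, the quantity
\[\Phi := \sum_{\text{wedges } W} |W|^2 - 5 \sum_{\text{cells } C} |C|^2\]
is at most $10n$, whatever the lines are.

Now let $n = 4a+2b$.
We use one line to cut off $2b$ points, and the other two to divide the rest into four cells of $a$ points.
The terms in $a^2$ cancel, which leaves $\Phi \geqslant 4b(a-b)$.
This exceeds $10n$ for $a=50$ and $b=21$.

Two ideas here are Bonnet's~\cite{Bonnet26}: applying Tur\'an's theorem to subsets that preserve visibility, and charging collinear triples to their pairs.
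The division into four equal cells and the double count for \emph{two} lines are Cambie's~\cite{Cambie26}, and a similar count for intervals appears in~\cite{Bhattacharya26}.
Cambie's configuration is our case $b=0$.
There the quadratic terms tie, and he breaks the tie with stability and~\cite{Hujter14}.
What we add is the third line, whose unbalanced cut breaks the tie by itself.

\section{Islands and lower bound on collinear triples}

From now on, $P \subseteq \real^2$ is a set of $n$ points, no four of which are collinear.
An \emph{island} is the intersection of~$P$ with a convex set.
For $S \subseteq P$, let $t(S)$ be the number of (unordered) collinear triples contained in~$S$.

\begin{observation}\label{obs:island}
  If $S$ is an island, then $\vis(S)$ is an induced subgraph of $\vis(P)$, and $t(S)$ is at least the number of nonvisible pairs in~$S$.
\end{observation}

\begin{proof}
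  By convexity, any blocker of two points of~$S$ belongs to~$S$.
  This gives the first claim.
  It also shows that every nonvisible pair in~$S$ is the outer pair of a collinear triple in~$S$, which gives the second.
\end{proof}

If $\omega(\vis(P)) \leqslant 5$, then by Theorem~\ref{thm:turan} every island~$S$ satisfies
\begin{equation}\label{eq:triples}
  t(S) \geqslant \binom{|S|}{2} - \frac{2}{5}\,|S|^2 = \frac{|S|^2}{10} - \frac{|S|}{2}.
\end{equation}

\section{Linear upper bound}

Consider three lines that avoid~$P$.
A \emph{cell} is the set of points of~$P$ on a prescribed side of each of the three lines.
A \emph{wedge} is defined likewise, with sides prescribed for only two of the lines.
We index cells and wedges by these prescriptions, so there are always eight cells and twelve wedges, although some may be empty or equal as sets.
They are related like the vertices and edges of a cube: a wedge is made of two cells, a cell takes part in three wedges, and two cells take part in at most one common wedge.
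Every wedge is an island.

Below, $C$ ranges over the cells and $W$ over the wedges, and we set
\[\Phi := \sum_W |W|^2 - 5\sum_C |C|^2.\]
The next lemma extends Cambie's count~\cite{Cambie26} from two lines to three.

\begin{lemma}\label{lem:count}
  $\sum_W t(W) \leqslant \sum_C \binom{|C|}{2}$.
\end{lemma}

\begin{proof}
  Call a pair of points \emph{internal} if both lie in the same cell.
  The right-hand side is the number of internal pairs.
  Let $T \subseteq P$ be a collinear triple.
  \begin{itemize}
    \item If $T$ lies in one cell, then it lies in three wedges and has three internal pairs.
    \item If $T$ meets exactly two cells, then it lies in at most one wedge and has one internal pair.
    \item If $T$ meets three cells, then it lies in no wedge.
  \end{itemize}
  So the contribution of~$T$ to the left-hand side is at most its number of internal pairs.
  As no four points are collinear, no pair belongs to two collinear triples.
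  Summing over~$T$ gives the lemma.
\end{proof}

\begin{corollary}\label{cor:ub}
  If $\omega(\vis(P)) \leqslant 5$, then $\Phi \leqslant 10n$.
\end{corollary}

\begin{proof}
  Each point lies in three wedges and one cell, so $\sum_W |W| = 3n$ and $\sum_C |C| = n$.
  By~\eqref{eq:triples} and Lemma~\ref{lem:count},
  \[\frac{1}{10}\sum_W |W|^2 - \frac{3n}{2} \leqslant \sum_W t(W) \leqslant \frac{1}{2}\sum_C |C|^2 - \frac{n}{2}.\]
  Multiply by 10 and rearrange.
\end{proof}

\section{Quadratic lower bound}

A line \emph{bisects} a set $X \subseteq P$ if it avoids~$P$ and has exactly half of~$X$ on each side.
We choose our lines with the planar ham-sandwich theorem (compare~\cite[Lemma~3]{Cambie26}).
Since $P$ is not in general position, we include the classical rotating-line proof and check that collinear triples do no harm.

\begin{lemma}\label{lem:bisect}
  Any two disjoint nonempty sets $X, Y \subseteq P$ of even size are bisected by a common line.
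\end{lemma}

\begin{proof}
  Call a unit vector $u$ \emph{generic} if its scalar products with the points of~$P$ are all distinct.
  Only finitely many unit vectors are not generic.
  For generic~$u$, sort $X \cup Y$ by scalar product with~$u$, and let $F(u)$ be the first half of this list.
  The integer $f(u) := |F(u) \cap X| - |X|/2$ satisfies $f(-u) = -f(u)$.

  Rotate a generic $u$ continuously to its opposite.
  The list changes only when we pass a nongeneric vector~$v$.
  At that moment, the points on each line orthogonal to~$v$ form a consecutive block of the list, and this block is reversed.
  A block has at most three points, so its reversal merely swaps its two ends.
  At most one block straddles the middle of the list, so $f$ changes by at most~1.

  Hence $f(u)=0$ for some generic~$u$.
  Then $F(u)$ contains half of~$X$, and therefore half of~$Y$.
  Take a line orthogonal to~$u$ that avoids~$P$ and separates the two halves of the list.
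\end{proof}

\begin{lemma}\label{lem:lb}
  If $n = 4a+2b$ for positive integers $a$ and $b$, then the three lines can be chosen so that $\Phi \geqslant 4b(a-b)$.
\end{lemma}

\begin{proof}
  Sweeping in a generic direction, we find a line $L_1$ that avoids~$P$ and splits it into a set $Q$ of size $4a$ and a set $R$ of size~$2b$.
  By Lemma~\ref{lem:bisect}, some line $L_2$ bisects both $Q$ and~$R$, and some line $L_3$ bisects both of the halves into which $L_2$ cuts~$Q$; see Figure~\ref{fig:lines}.

  Number the four choices of sides of $(L_2,L_3)$ in the cyclic order $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$, with indices modulo~4.
  Let $Q_i \subseteq Q$ and $R_i \subseteq R$ be the two cells given by the $i$th choice, and let $r_i := |R_i|$.
  Then $|Q_i| = a$ and $\sum_i r_i = 2b$.
  Moreover $r_i \leqslant b$, because $L_2$ bisects~$R$.

  The twelve wedges are the sets $Q_i \cup Q_{i+1}$, $Q_i \cup R_i$, and $R_i \cup R_{i+1}$.
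  Therefore,
  \begin{align*}
    \Phi &= \sum_{i=1}^4 \Big( (2a)^2 + (a+r_i)^2 + (r_i+r_{i+1})^2 - 5a^2 - 5r_i^2 \Big)\\
         &= 2\sum_{i=1}^4 r_i\,(a - r_i + r_{i+1})
         \;\geqslant\; 2(a-b)\sum_{i=1}^4 r_i \;=\; 4b(a-b). \qedhere
  \end{align*}
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=1.1]
    \fill[black!8] (-2.2,-1.4) rectangle (0,2.2);
    \draw[thick] (0,-1.4) -- (0,2.2) node[above] {$L_1$};
    \draw[thick] (-2.2,0) -- (5.4,0) node[right] {$L_2$};
    \draw[thick] (-2.2,2.2) -- (5,-1.4) node[right] {$L_3$};
    \node at (2.8,1.2) {$Q_1$};
    \node at (0.6,0.35) {$Q_2$};
    \node at (1.5,-0.8) {$Q_3$};
    \node at (4.6,-0.5) {$Q_4$};
    \node at (-0.5,1.85) {$R_1$};
    \node at (-1.1,0.7) {$R_2$};
    \node at (-1.1,-0.8) {$R_3$};
  \end{tikzpicture}
  \caption{The lines of Lemma~\ref{lem:lb}. Each $Q_i$ has $a$ points, and the shaded part has $b$ points on each side of~$L_2$. In this drawing $R_4$ is empty.}
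  \label{fig:lines}
\end{figure}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $P$ is a counterexample.
  Its first 242 points in a generic direction form an island, which is again a counterexample by Observation~\ref{obs:island}.
  So we may assume that $n = 242 = 4 \cdot 50 + 2 \cdot 21$.
  Lemma~\ref{lem:lb}, with $a=50$ and $b=21$, and Corollary~\ref{cor:ub} give the contradiction
  \[2436 = 4 \cdot 21 \cdot 29 \leqslant \Phi \leqslant 10 \cdot 242 = 2420. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six-chromatic}]
  The Erd\H{o}s--Stone theorem~\cite{Erdos46} says that, for fixed $H$ with $\chi(H) \leqslant 6$, an $m$-vertex graph with no copy of~$H$ has at most $\frac{2}{5}m^2 + o(m^2)$ edges as $m \to \infty$.
  Suppose that there are arbitrarily large finite sets $P$ with no four collinear points and no copy of $H$ in~$\vis(P)$.
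  Passing to islands as above, we get one of size $n = 10b$ for every positive integer~$b$.

  An island of such a set has at most $n$ points, so it satisfies~\eqref{eq:triples} up to an additive error $o(n^2)$ that depends only on $H$ and~$n$.
  There are only twelve wedges, so the proof of Corollary~\ref{cor:ub} gives $\Phi \leqslant 10n + o(n^2)$ for any three lines avoiding~$P$.
  But Lemma~\ref{lem:lb} with $a = 2b$ gives three lines with $\Phi \geqslant 4b^2 = n^2/25$, which is impossible for large~$n$.
\end{proof}

\paragraph*{AI disclosure.}
The argument and the text of this note were produced by Claude, an AI model, building on the work credited in the introduction.

\end{document}
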